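\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\grk}{\ensuremath{\mathbf{Gr}(\mathbf{K}_\mathcal{R})}}
\newcommand{\grki}{\ensuremath{\mathbf{Gr}(\mathbf{K}_{\mathcal{R}^{-1}_\cap})}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\atleast}[2]{\langle #1\rangle_{\geq #2}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{\pspace{} Reasoning for Graded Modal Logics by Self-Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
{\small
We give a short proof of Tobies' theorem that satisfiability for the graded
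modal logic \grk{} is \pspace-complete when numbers are written in binary. The
proof rests on one lemma: a formula is satisfiable iff it holds at a world
without successors or can be split into two smaller satisfiable formulae, one
describing a single successor and one describing what is left without it. The
resulting algorithm rewrites its input in place and runs in non-deterministic
linear space. Its correctness needs no tableau calculus, no canonical model, no
bound on the number of successors and no integer programming. The theorem for
\grki, which has inverse relations and intersection, then follows by a
translation.
\par}

\section{Introduction}

The graded modal logic \grk{} \cite{Fin72} can say how many successors of a
world have a given property. In knowledge representation it is known as the
description logic $\mathcal{ALCQ}$. If numbers are written in binary, a short
formula can force a world to have exponentially many successors. The tableau
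algorithm of Hollunder and Baader \cite{HB91} keeps all of them in memory, and
van der Hoek and de Rijke \cite{HR95} conjectured that satisfiability is
\textsc{ExpTime}-hard. Tobies \cite{Tob01} proved that it is \pspace-complete,
and that the same holds for the extension \grki{} by inverse relations and
intersection of relations.

The proofs known to us work with an auxiliary object, such as a constraint
system, a derivation or a system of linear inequalities. They have to show that
this object exists exactly for the satisfiable formulae, and also that it can be
found in small space. In this work we do without such an object. Taking one
successor away from a world has an effect that the logic itself can express:
some of the outermost numbers in a formula go down by one. Satisfiability
therefore reduces to satisfiability of two smaller formulae. The reduction is
justified by adding or omitting a single edge, and the algorithm just repeats
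it.

For \grki{} we need no second algorithm. We translate this logic into \grk{} by
letting each world record, in fresh atoms, what it has to know about its parent.

Both \pspace-completeness results are Tobies'. Our contribution is the proof,
which also lowers his bound on non-deterministic space for \grk{} from
$\mathcal{O}(n^5)$ to $\mathcal{O}(n)$. Section~\ref{sec:earlier} describes the
earlier proofs and the ideas we take from them.

\section{Preliminaries}

\begin{definition}[Syntax and Semantics of \grk]
Let $\mathcal{R}$ be a non-empty set of relation names. Formulae are built from
propositional atoms with $\neg$, $\wedge$, $\vee$ and the operators
$\atleast{R}{n}$, where $R\in\mathcal{R}$ and $n\geq 0$. A \emph{Kripke
structure} $\M$ consists of a non-empty, possibly infinite set $W^\M$ of worlds,
a binary relation $R^\M$ on it for each $R\in\mathcal{R}$, and a set of true
atoms for each world. The connectives have their usual meaning, and
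\[
\M,x\models\atleast{R}{n}\psi \quad\text{iff}\quad \sharp R^\M(x,\psi)\geq n,
\]
where $\sharp R^\M(x,\psi)$ is the number of worlds $y$ with $(x,y)\in R^\M$ and
$\M,y\models\psi$. We omit $\M$ when it is clear. A formula is
\emph{satisfiable} if it holds at some world of some structure.
\end{definition}

The other operators of \cite{Tob01} can be eliminated at linear cost:
\[
\langle R\rangle_n\psi\equiv\atleast{R}{n+1}\psi,\qquad
[R]_n\psi\equiv\neg\atleast{R}{n+1}\neg\psi,\qquad
\langle R\rangle_{\leq n}\psi\equiv\neg\atleast{R}{n+1}\psi .
\]
We write $|\phi|$ for the length of $\phi$ with numbers in binary, and
$\md(\phi)$ for the nesting depth of its modal operators. We put
$n^-:=\max(n-1,0)$. Thus $c+1\geq n$ iff $c\geq n^-$, whether the count $c$ is
finite or infinite.

The semantics of \grk{} only looks forward. If a structure is enlarged by new
worlds, and every old world keeps its atoms and its successors, then by
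induction on formulae every old world satisfies the same formulae as before. We
call this \emph{locality}.

We use two results without proof. By Ladner's Theorem \cite{Lad77},
satisfiability is \pspace-hard for the logic $\mathbf{K}$, whose only modal
operator is $\atleast{R}{1}$ for a single $R$. By Savitch's Theorem
\cite{Sav70}, $\textsc{NSpace}(n)\subseteq\textsc{DSpace}(n^2)$.

\section{Reasoning for \grk}\label{sec:earlier}

\subsection{The tableau solution}

The closest earlier proof is the original one \cite{Tob01}. Its algorithm
creates successors one at a time, guesses which of the relevant formulae each of
them satisfies, and retains only binary counters. The proof introduces
constraint systems and completion rules, and bounds the depth and out-degree of
these systems. It shows completeness by maintaining a map into a model that is
injective on siblings, and soundness by a truth lemma for a canonical structure.
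A further argument shows that an implementation may forget finished subtrees.
For \grki{} there is a second calculus, which deletes and rebuilds subtrees, and
its termination, soundness, completeness and space bound are proved anew.

We keep Tobies' idea of guessing one successor at a time, and the numbers that
we lower play the part of his counters. The difference is that each intermediate
state of our algorithm is again a formula. The only invariant is then
satisfiability itself, and Lemma~\ref{lem:step} takes the place of the calculus,
the map and the canonical structure. No subtrees have to be forgotten, since
none are built.

\subsection{Arithmetical and coalgebraic solutions}

Later proofs treat all successors of a world together. Demri and Lugiez
\cite{DL10} and Schr\"oder and Pattinson \cite{SP08} use bounds on the solutions
of integer linear systems. Baader \cite{Baa17} and the lecture notes
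\cite{Sch25} use Boolean algebra with Presburger arithmetic. Another proof by
Schr\"oder and Pattinson \cite{SP09} searches for derivations in a complete
system of rules closed under resolution. Benedikt, Lu and Tan \cite{BLT24}
obtain \pspace{} bounds for Presburger counting along edges in both directions,
in the setting of graph neural networks. These methods reach logics that we do
not treat. For graded modalities, subtracting one is all the arithmetic
required.

\section{A solution by self-reduction}\label{sec:main}

\begin{theorem}\label{thm:main}
With numbers in binary, the satisfiability problem of \grk{} is
\pspace-complete. It belongs to $\textsc{NSpace}(n)$.
\end{theorem}

The following operation is modelled on Brzozowski's derivative of a regular
expression \cite{Brz64}, with a successor in place of the first letter of a
word. A related operation, which divides the successors of a root into two
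parts, is studied in \cite{BDFM20}.

\begin{definition}[Derivative]
Let $\atleast{R_1}{n_1}\psi_1,\dots,\atleast{R_m}{n_m}\psi_m$ be the outermost
occurrences of modal subformulae in $\phi$, so that $\phi$ is a Boolean
combination of these and of atoms. For $I\subseteq\{1,\dots,m\}$ let
\[
\tau_I:=\bigwedge_{i\in I}\psi_i\;\wedge\;\bigwedge_{i\notin I}\neg\psi_i .
\]
For $R\in\mathcal{R}$, the \emph{derivative} $\partial_{R,I}\phi$ is obtained
from $\phi$ by replacing $n_i$ with $n_i^-$ for every $i\in I$ with $R_i=R$. The
pair $(R,I)$ is a \emph{step} for $\phi$ if this lowers at least one number.
\end{definition}

Call $\phi$ \emph{leaf-satisfiable} if it holds at some world without
successors. This is a propositional question, because at such a world
$\atleast{R_i}{n_i}\psi_i$ is true iff $n_i=0$. The algorithm is shown in
Fig.~\ref{fig:sat}. It accepts if the initial call returns.

\begin{figure}[ht]
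\begin{tabbing}
\hspace{4em}\=\hspace{2em}\=\hspace{2em}\=\kill
\> $\texttt{sat}(\phi)$:\\
\>\> \texttt{while} $\phi$ is not leaf-satisfiable \texttt{do}\\
\>\>\> guess a step $(R,I)$ for $\phi$; if there is none, abort the whole run\\
\>\>\> $(\tau,\phi):=(\tau_I,\ \partial_{R,I}\phi)$\\
\>\>\> $\texttt{sat}(\tau)$
\end{tabbing}
\caption{A non-deterministic satisfiability test for \grk.}
\label{fig:sat}
\end{figure}

For example, consider
$\atleast{R}{3}p\wedge\neg\atleast{R}{2}q\wedge\neg\atleast{R}{2}\neg q$, the
formula used in \cite{Tob01} to refute the algorithm of \cite{HR95}. The loop
can end only when the first number is $0$ and the other two are positive, which
takes at least three steps. But if $\tau_I$ is satisfiable, then $I$ contains
$2$ or $3$. After three such steps one of the last two numbers is $0$, so no run
accepts.

\subsection{Correctness of the algorithm}

\begin{lemma}[Self-Reduction]\label{lem:step}
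A formula $\phi$ is satisfiable iff it is leaf-satisfiable or there is a step
$(R,I)$ for $\phi$ such that $\tau_I$ and $\partial_{R,I}\phi$ are both
satisfiable.
\end{lemma}

\begin{proof}
Suppose that two worlds $x,x'$ of a structure have the same atoms and the same
successors under every relation, except that $x$ has one additional
$R$-successor $y$, and suppose that $y\models\tau_I$. Then
$\sharp R_i(x,\psi_i)=\sharp R_i(x',\psi_i)+1$ if $i\in I$ and $R_i=R$, and the
two counts are equal otherwise. Hence
\begin{equation}\tag{$*$}
x\models\phi\quad\text{iff}\quad x'\models\partial_{R,I}\phi .
\end{equation}

\emph{If.} A leaf-satisfiable formula is satisfiable. In the other case, take
the disjoint union of a structure with a world $y\models\tau_I$ and a structure
with a world $x'\models\partial_{R,I}\phi$. Add a new world $x$ with the atoms
and successors of $x'$ and the additional $R$-successor $y$. By locality and
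$(*)$, $x\models\phi$.

\emph{Only if.} Let $x\models\phi$. Suppose first that $\sharp R_i(x,\psi_i)=0$
whenever $n_i>0$. Then $\atleast{R_i}{n_i}\psi_i$ holds at $x$ iff $n_i=0$, so
$\phi$ also holds at a world with the atoms of $x$ and no successors.

Otherwise there are an $i$ with $n_i>0$ and an $R_i$-successor $y$ of $x$ with
$y\models\psi_i$. Put $R:=R_i$ and $I:=\{j\mid y\models\psi_j\}$. Then $(R,I)$
is a step and $y\models\tau_I$. Add a new world $x'$ with the atoms and
successors of $x$, omitting $y$ from the $R$-successors. By locality and $(*)$,
$x'\models\partial_{R,I}\phi$.
\end{proof}

\begin{corollary}[Termination, Soundness and Completeness]\label{cor:correct}
Every run of $\texttt{sat}(\phi)$ is finite, and some run returns iff $\phi$ is
satisfiable.
\end{corollary}

\begin{proof}
Order formulae lexicographically by $(\md(\phi),\,n_1+\dots+n_m)$. For a step
$(R,I)$, the formula $\tau_I$ has smaller modal depth than $\phi$, while
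$\partial_{R,I}\phi$ has the same depth and a smaller sum. After choosing this
step, the algorithm runs $\texttt{sat}(\tau_I)$ and, if that returns, continues
as $\texttt{sat}(\partial_{R,I}\phi)$. Both claims follow by induction on this
order, the second using Lemma~\ref{lem:step}.
\end{proof}

\subsection{Complexity of the algorithm}

The recursion descends along modal depth, as in Ladner's algorithm \cite{Lad77},
and nested calls change different parts of the input. This gives linear space.
For $\mathbf{K}$, a linear bound, even a deterministic one, is due to
Hemaspaandra \cite{Hem00}.

\begin{lemma}\label{lem:space}
$\texttt{sat}(\phi)$ can be run in space $\mathcal{O}(|\phi|)$.
\end{lemma}

\begin{proof}
Give an occurrence of a modal operator in the input \emph{level} $j$ if it lies
in the scope of exactly $j$ others. The call at recursion depth $0$ starts with
the input. By induction, a call at depth $j>0$ starts with the conjunction of
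the arguments of all operators of level $j-1$, each possibly negated. A call at
depth $j$ changes its formula only by lowering numbers of level $j$.

The whole stack is therefore described by its height together with, for each
operator of the input, one sign bit and one number no larger than the original.
This takes $\mathcal{O}(|\phi|)$ bits. Performing a step, and testing
leaf-satisfiability by trying all assignments to the atoms, take linear work
space that all calls can share.
\end{proof}

Corollary~\ref{cor:correct} and Lemma~\ref{lem:space} put satisfiability in
$\textsc{NSpace}(n)$, and hence in \pspace{} by Savitch's Theorem. Since \grk{}
contains $\mathbf{K}$, Ladner's Theorem gives hardness. This proves
Theorem~\ref{thm:main}.

\section{Extensions of the Language}

\begin{definition}[Syntax and Semantics of \grki]
A \emph{relation} is a name $R\in\mathcal{R}$ or its inverse $R^{-1}$. The
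latter is interpreted as the converse of $R^\M$, and $(R^{-1})^{-1}$ means $R$.
The logic \grki{} has an operator $\atleast{\omega}{n}$ for each finite
non-empty set $\omega$ of relations and each $n\geq0$. Its semantics is as
before, with $\omega^\M:=\bigcap_{S\in\omega}S^\M$ in place of $R^\M$. Again
$\langle\omega\rangle_{\leq n}$ abbreviates $\neg\atleast{\omega}{n+1}$.
\end{definition}

\subsection{Reasoning for \grki}

We translate \grki{} into \grk{} with a single relation name $E$. We write
$\Diamond_{\geq n}$ for $\atleast{E}{n}$ and $\Box$ for
$\neg\Diamond_{\geq1}\neg$.

The translation combines known devices. Naming subformulae by fresh atoms is
standard. Inverses are replaced by additional axioms in
\cite{DeG96,CDR98,DHW07}, and Kracht \cite{Kra03} uses reductions by added
axioms to transfer space bounds. That a parent adds at most one to a count is
used in \cite{Tob01}; see also \cite{DH07}. Tobies also mentions the option of
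deciding every subformula at every world, but leaves it aside because it would
need a new termination argument. Here termination is supplied by
Theorem~\ref{thm:main}.

Fix a \grki-formula $\phi$ and let $d:=\md(\phi)$. In this section,
$\mu_i=\atleast{\omega_i}{n_i}\psi_i$ for $1\leq i\leq m$ are \emph{all} modal
subformulae of $\phi$, and $S$ ranges over the relations in $\phi$ and their
inverses. We use fresh atoms, to be read at a node of a tree as follows:
\begin{itemize}
\item $a_i$: the formula $\mu_i$ holds here;
\item $b_i$: the formula $\psi_i$ holds at the parent;
\item $e_S$: the relation $S$ leads from the parent to this node.
\end{itemize}
For a subformula $\psi$ of $\phi$, let $\widehat\psi$ be the propositional
formula obtained by replacing each outermost $\mu_i$ in $\psi$ with $a_i$. Put
\[
\down_i:=\widehat\psi_i\wedge\bigwedge_{S\in\omega_i}e_S,
\qquad
\up_i:=b_i\wedge\bigwedge_{S\in\omega_i}e_{S^{-1}} .
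\]
Let $\theta$ be the conjunction, over all $i$, of
\begin{gather}
a_i\leftrightarrow\bigl(\Diamond_{\geq n_i}\down_i\;\vee\;
(\up_i\wedge\Diamond_{\geq n_i^-}\down_i)\bigr),\tag{A}\\
(\widehat\psi_i\to\Box b_i)\wedge(\neg\widehat\psi_i\to\Box\neg b_i).\tag{B}
\end{gather}
The translation of $\phi$ is
\[
\phi^*:=\widehat\phi\;\wedge\;\bigwedge_{i=1}^m\neg b_i\;\wedge
\bigwedge_{0\leq j<d}\Box^j\theta .
\]
For a world $u$, let $c_i(u)$ be the number of its $E$-successors that satisfy
$\down_i$, plus one if $u\models\up_i$. Then (A) says that $a_i$ holds at $u$
iff $c_i(u)\geq n_i$.

\subsection{Correctness of the translation}

\begin{lemma}[Soundness]\label{lem:sound}
If $\phi^*$ is satisfiable, then so is $\phi$.
\end{lemma}

\begin{proof}
Let $\N,u_0\models\phi^*$. We may assume that $\N$ is a tree with root $u_0$.
Indeed, take the tree of finite paths from $u_0$ and give each path the atoms of
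its last world. The children of a path correspond bijectively to the successors
of that world, so the two satisfy the same formulae.

Define $\M$ on the same nodes and with the same atoms. For each child $v$ of a
node $u$ and each relation name $R$ in $\phi$, put $(u,v)$ into $R^\M$ iff
$v\models e_R$, and put $(v,u)$ into $R^\M$ iff $v\models e_{R^{-1}}$. No other
pairs are related. These two equivalences then hold for inverse relations as
well. We show by induction on the subformula $\psi$ of $\phi$ that
\[
\M,u\models\psi\quad\text{iff}\quad\N,u\models\widehat\psi,
\qquad\text{whenever }\mathrm{depth}(u)+\md(\psi)\leq d .
\]
Atoms and connectives are immediate, so let $\psi=\mu_i$. Then
$\mathrm{depth}(u)<d$. Thus $\theta$ holds at $u$ and at its parent, if there is
one, and the induction hypothesis applies to $\psi_i$ at all neighbours of $u$.

Only neighbours can be counted in $\sharp\omega_i^\M(u,\psi_i)$. A child is
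counted iff it satisfies $\down_i$. By (B) at the parent, the parent is counted
iff $u\models\up_i$. If $u$ is the root, then $b_i$ and hence $\up_i$ is false
at $u$. So $\sharp\omega_i^\M(u,\psi_i)=c_i(u)$, and (A) completes the
induction. In particular, $\M,u_0\models\phi$.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $\phi$ is satisfiable, then so is $\phi^*$.
\end{lemma}

\begin{proof}
Let $\M,x_0\models\phi$ and let $\star\notin W^\M$. The worlds of $\N$ are the
pairs $(w,x)$ with $w\in W^\M\cup\{\star\}$ and $x\in W^\M$, read as ``$x$,
entered from $w$''. The $E$-successors of $(w,x)$ are all pairs $(x,y)$ with
$y\in W^\M$ and $y\neq w$. At $(w,x)$, the atoms of $\phi$ have their values
at $x$, and we make
\[
a_i\text{ true iff }\M,x\models\mu_i,\qquad
b_i\text{ true iff }\M,w\models\psi_i,\qquad
e_S\text{ true iff }(w,x)\in S^\M,
\]
where all $b_i$ and $e_S$ are false if $w=\star$.

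Then $\N,(w,x)\models\widehat\psi$ iff $\M,x\models\psi$, so (B) holds
everywhere. A world $y\neq w$ is counted in $\sharp\omega_i^\M(x,\psi_i)$ iff
$(x,y)\models\down_i$, and $w$ is counted iff $(w,x)\models\up_i$. So
$c_i((w,x))=\sharp\omega_i^\M(x,\psi_i)$, and (A) holds everywhere too. Hence
$\N,(\star,x_0)\models\phi^*$.
\end{proof}

\subsection{Complexity of the translation}

The formula $\theta$ has polynomial size, and $\phi^*$ contains $d\leq|\phi|$
copies of it. Thus $\phi^*$ can be computed in polynomial time. Since \grki{}
contains \grk, Lemmas~\ref{lem:sound} and~\ref{lem:complete} and
Theorem~\ref{thm:main} give:

\begin{theorem}
With numbers in binary, the satisfiability problem of \grki{} is
\pspace-complete.
\end{theorem}

Up to notation, the description logic $\mathcal{ALCNR}$ of \cite{DLNN97}
contains $\mathbf{K}$ and is a fragment of \grki. So we also recover the last
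result of \cite{Tob01}.

\begin{corollary}
With numbers in binary, concept satisfiability in $\mathcal{ALCNR}$ is
\pspace-complete.
\end{corollary}

\section{Conclusion}

The \pspace{} bound for \grk{} follows from a closure property of the logic.
What remains to be satisfied after one successor has been supplied is again a
graded formula, of the same shape and with smaller numbers. Binary numbers may
make this self-reduction exponentially long, but they do not make its states
large. Inverse relations and intersection can be translated away, so the one
algorithm of Fig.~\ref{fig:sat} also serves for \grki.

\begin{thebibliography}{BDFM20}
\footnotesize

\bibitem[Baa17]{Baa17}
F.~Baader. A new description logic with set constraints and cardinality
constraints on role successors. In \emph{Proc.\ of FroCoS 2017}, LNCS 10483.
Springer, 2017.

\bibitem[BDFM20]{BDFM20}
B.~Bednarczyk, S.~Demri, R.~Fervari, and A.~Mansutti. Modal logics with
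composition on finite forests: Expressivity and complexity. In \emph{Proc.\ of
LICS 2020}. arXiv:2007.08598.

\bibitem[BLT24]{BLT24}
M.~Benedikt, C.-H.~Lu, and T.~Tan. Decidability of graph neural networks via
logical characterizations. arXiv:2404.18151.

\bibitem[Brz64]{Brz64}
J.~A.~Brzozowski. Derivatives of regular expressions. \emph{Journal of the ACM},
11(4):481--494, 1964.

\bibitem[CDR98]{CDR98}
D.~Calvanese, G.~De~Giacomo, and R.~Rosati. A note on encoding inverse roles and
functional restrictions in $\mathcal{ALC}$ knowledge bases. In \emph{Proc.\ of
DL'98}, CEUR-WS 11, pages 69--71, 1998.

\bibitem[DeG96]{DeG96}
G.~De~Giacomo. Eliminating ``converse'' from Converse PDL. \emph{Journal of
Logic, Language and Information}, 5(2):193--208, 1996.

\bibitem[DH07]{DH07}
Y.~Ding and V.~Haarslev. An ExpTime tableau-based decision procedure for
$\mathcal{ALCQI}$. In \emph{Proc.\ of DL 2007}, CEUR-WS 250, 2007.

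\bibitem[DHW07]{DHW07}
Y.~Ding, V.~Haarslev, and J.~Wu. A new mapping from $\mathcal{ALCI}$ to
$\mathcal{ALC}$. In \emph{Proc.\ of DL 2007}, CEUR-WS 250, 2007.

\bibitem[DL10]{DL10}
S.~Demri and D.~Lugiez. Complexity of modal logics with Presburger constraints.
\emph{Journal of Applied Logic}, 8(3):233--252, 2010.

\bibitem[DLNN97]{DLNN97}
F.~M.~Donini, M.~Lenzerini, D.~Nardi, and W.~Nutt. The complexity of concept
languages. \emph{Information and Computation}, 134(1):1--58, 1997.

\bibitem[Fin72]{Fin72}
K.~Fine. In so many possible worlds. \emph{Notre Dame Journal of Formal Logic},
13:516--520, 1972.

\bibitem[HB91]{HB91}
B.~Hollunder and F.~Baader. Qualifying number restrictions in concept languages.
In \emph{Proc.\ of KR-91}, pages 335--346, 1991.

\bibitem[Hem00]{Hem00}
E.~Hemaspaandra. Modal satisfiability is in deterministic linear space. In
\emph{Proc.\ of CSL 2000}, LNCS 1862. Springer, 2000.

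\bibitem[HR95]{HR95}
W.~van~der~Hoek and M.~de~Rijke. Counting objects. \emph{Journal of Logic and
Computation}, 5(3):325--345, 1995.

\bibitem[Kra03]{Kra03}
M.~Kracht. Notes on the space requirements for checking satisfiability in modal
logics. In \emph{Advances in Modal Logic}, volume~4, 2003.

\bibitem[Lad77]{Lad77}
R.~E.~Ladner. The computational complexity of provability in systems of modal
propositional logic. \emph{SIAM Journal on Computing}, 6(3):467--480, 1977.

\bibitem[Sav70]{Sav70}
W.~J.~Savitch. Relationships between nondeterministic and deterministic tape
complexities. \emph{Journal of Computer and System Sciences}, 4(2):177--192,
1970.

\bibitem[Sch25]{Sch25}
F.~Schwarzentruber. Lecture notes on verifying graph neural networks.
arXiv:2510.11617, 2025.

\bibitem[SP08]{SP08}
L.~Schr\"oder and D.~Pattinson. Shallow models for non-iterative modal logics.
arXiv:0802.0116, 2008.

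\bibitem[SP09]{SP09}
L.~Schr\"oder and D.~Pattinson. PSPACE bounds for rank-1 modal logics.
\emph{ACM Transactions on Computational Logic}, 10(2), 2009. arXiv:0706.4044.

\bibitem[Tob01]{Tob01}
S.~Tobies. PSPACE reasoning for graded modal logics. \emph{Journal of Logic and
Computation}, 11(1):85--106, 2001. arXiv:cs/0005009.

\end{thebibliography}
\end{document}
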